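\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\newcommand{\cX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dR}{\mathbb{R}}

\title[A Short Proof of a Strict Positivstellensatz]{A Short Proof of Schm\"udgen's Strict Positivstellensatz for $*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positivstellensatz, fractions, sums of hermitian squares, irreducible representations}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Schm\"udgen's abstract strict Positivstellensatz for a $*$-algebra with an algebraically bounded $*$-algebra of fractions. The proof rests on the invariance of the ranges of the inverted denominators and on the weak compactness of balls. It needs no scale of Hilbert spaces, no torsion decomposition and no theory of unbounded representations.
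\end{abstract}

\maketitle

\section{Introduction}

A Positivstellensatz certifies positivity by an identity involving sums of squares. Schm\"udgen found noncommutative results of this type, with denominators, for the Weyl algebra \cite{S3} (see \cite{C1} for a variant) and for enveloping algebras \cite{S4}. In \cite{S6} he turned the method into an abstract theorem, from which he derived further Positivstellens\"atze for the Weyl algebra and for the Lie algebra of the $ax+b$-group.

The purpose of this note is to simplify the proof of that theorem (\cite{S6}, Theorem 3). It deals with a $*$-algebra $\cA$, a countable monoid $\cS$ of denominators, and an algebraically bounded $*$-algebra $\cX$ of fractions which is stable under conjugation by $\cS$. A hermitian element $a\in\cA$ is given such that $y=t^{-1}a(t^*)^{-1}$ lies in $\cX$ for some $t\in\cS$. One assumes strict positivity of $a$ in certain unbounded representations $\pi_\rho$, and of $y$ in the irreducible representations of $\cX$ which annihilate the inverse of a generator of $\cS$. The conclusion is that $s^*as$ is a sum of hermitian squares in $\cA$ for some denominator $s$.

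We keep the plan of \cite{S6}, which is to test $y$ in an irreducible representation $\rho$ of $\cX$ obtained from a pure state and then to clear denominators. Most of the original proof (\cite{S6}, Lemmas 1--6 and Theorem 1) serves to connect $\rho$ with the hypotheses. This part is simplified in three ways.
\begin{itemize}
\item The range of $\rho(s^{-1})$ is invariant, so it is zero or dense. This observation replaces the torsion subrepresentation and its decomposition.
\item In \cite{S6} the domain of $\pi_\rho$ is shown to be dense by choosing a cofinal sequence of hermitian common denominators, building a scale of Hilbert spaces from it, and quoting the Mittag-Leffler lemma. By the same invariance, we can simply multiply the operators $\rho(s^{-1})$ in any order. Density then follows from a nested sequence of weakly compact sets, without any estimates.
\item The representation $\pi_\rho$ is not constructed. Only the operator $\pi_\rho(a)$ matters, and the explicit denominator $tt^*$ links it to $\rho(y)$ in one line.
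\end{itemize}
No result of \cite{S6} is used. Besides elementary Hilbert space theory we need only the theorems of Hahn--Banach, Tychonoff and Krein--Milman and the GNS construction.

The note is arranged as follows. Section 2 fixes the algebraic setting, Section 3 treats the domain of $\pi_\rho$, and Section 4 contains the Positivstellensatz (Theorem \ref{main}) and its proof. Section 5 is a supplement. It shows that the argument also works under the weaker Ore condition of \cite{S6}, Theorem 2.

We end the introduction with some conventions. For a unital complex $*$-algebra $\cB$, we write $\cB_h$ for its hermitian part and $\sum\cB^2$ for the set of finite sums of elements $b^*b$, $b\in\cB$. A \textit{state} is a linear functional $f$ with $f(1)=1$ which is nonnegative on $\sum\cB^2$. A \textit{representation} of $\cX$ is a unital $*$-homomorphism $\rho$ into the bounded operators on a Hilbert space $\cH\neq\{0\}$. It is \textit{irreducible} if every nonzero invariant subspace is dense. For an operator $T$, the notation $T>0$ means $\langle T\varphi,\varphi\rangle>0$ for all $\varphi\neq0$.

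\section{Algebraic Preliminaries}

The setting is that of \cite{S6}, Section 2. Let $\cA$ be a unital complex $*$-algebra without zero-divisors and let $\cS_O\subseteq\cA\setminus\{0\}$ be a $*$-invariant Ore set. Thus $\cA$ is a $*$-subalgebra of the $*$-algebra of fractions
\[
\cA\cS_O^{-1}=\{bs^{-1}: b\in\cA,\ s\in\cS_O\}.
\]
Let $\cS$ be the unital monoid generated by a countable $*$-invariant subset $\cS_G$ of $\cS_O$. It is again countable and $*$-invariant. Let $\cX$ be a unital $*$-subalgebra of $\cA\cS_O^{-1}$ which contains $\cS^{-1}$. For $s\in\cS$ we denote by $\cX_s$ the quotient of $\cX$ by the two-sided $*$-ideal generated by $s^{-1}$. The representations of $\cX_s$ are the representations $\rho$ of $\cX$ with $\rho(s^{-1})=0$.

We consider the following conditions.

\smallskip
$(AB)$ \textit{For every $x\in\cX$ there is a $\lambda>0$ with $\lambda-x^*x\in\sum\cX^2$.}

$(IA)$ \textit{$s\cX s^{-1}\subseteq\cX$ for every $s\in\cS$.}

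$(O)$ \textit{For all $s\in\cS$ and $x\in\cX$ there is an $r\in\cS$ with $xr^{-1}\in s^{-1}\cX$.}
\smallskip

In \cite{S6} condition $(IA)$ is imposed on generators of $\cS$ and of $\cX$. This amounts to the same, because $x\mapsto sxs^{-1}$ is an automorphism of $\cA\cS_O^{-1}$ which depends multiplicatively on $s$. Condition $(IA)$ implies $(O)$, with $r=s$. The inclusions $\cA\subseteq\cX\cS$ and $\cX\subseteq\cA\cS^{-1}$, which are also assumed in \cite{S6}, are not needed for our theorems.

\section{The Domain Associated with a Torsionfree Representation}

We recall the definitions from \cite{S6} which enter the statement of the theorem. Assume $(O)$. A representation $\rho$ of $\cX$ on $\cH$ is \textit{torsionfree} if $\rho(s^{-1})$ is injective for every $s\in\cS$. Put
\[
\cD_\rho=\bigcap_{s\in\cS}\rho(s^{-1})\cH .
\]
If $\rho$ is torsionfree and $a\in\cA$, $u\in\cS$ satisfy $au^{-1}\in\cX$, one defines
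\begin{equation}\label{defpi}
\pi_\rho(a)\varphi=\rho(au^{-1})\rho(u^{-1})^{-1}\varphi,\qquad \varphi\in\cD_\rho .
\end{equation}
The choice of $u$ is irrelevant. Indeed, if $v$ is another choice, take $r\in\cS$ with $v^{-1}r^{-1}\in u^{-1}\cX$ and put $w=rv$. Then $uw^{-1},vw^{-1}\in\cX$, and for $\varphi=\rho(w^{-1})\psi$ both choices give the value $\rho(aw^{-1})\psi$.

The statement of the next lemma is known: it is a case of the abstract Mittag-Leffler theorem (compare \cite{S1}, Lemma 1.1.2, and \cite{L}). We prove it by imitating the usual proof of Baire's theorem for compact spaces.

\begin{lemma}\label{balls}
If $B_1,B_2,\dots$ are bounded operators with dense ranges on a Hilbert space $\cH$, then $\bigcap_n B_1\cdots B_n\cH$ is dense in $\cH$.
\end{lemma}

\begin{proof}
By a ball we mean a closed ball of positive radius. Let $K_0$ be any ball. Given a ball $K_{n-1}$, the preimage of its interior under $B_n$ is open and nonempty, so it contains a ball $K_n$. The sets $B_1\cdots B_nK_n$ form a decreasing sequence of nonempty weakly compact subsets of $K_0$. Hence they have a common point.
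\end{proof}

\begin{lemma}\label{dense}
Assume $(IA)$. Let $\rho$ be an irreducible representation of $\cX$ such that $\rho(s^{-1})\neq0$ for all $s\in\cS_G$. Then $\rho$ is torsionfree, and $\cD_\rho$ is dense and invariant under $\rho(\cX)$.
\end{lemma}

\begin{proof}
For $s\in\cS$ and $x\in\cX$ we have $\rho(x)\rho(s^{-1})=\rho(s^{-1})\rho(sxs^{-1})$. Thus each range $\rho(s^{-1})\cH$ is invariant, and so is $\cD_\rho$. For $s\in\cS_G$ this range is nonzero, hence dense. Taking products, we see that it is dense for all $s\in\cS$. Therefore $\ker\rho(s^{-1})=(\rho((s^*)^{-1})\cH)^\perp=\{0\}$.

Write $\cS=\{s_1,s_2,\dots\}$, with repetitions allowed, and put $B_n=\rho(s_n^{-1})$. By invariance, $B_1\cdots B_n\cH\subseteq B_n\cH$. Hence $\cD_\rho$ contains the dense set of Lemma \ref{balls}.
\end{proof}

\section{The Abstract Strict Positivstellensatz}

The following is Theorem 3 of \cite{S6}, with an intermediate assertion about $y$ made explicit.

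\begin{thm}\label{main}
Assume $(IA)$ and $(AB)$. Let $a\in\cA_h$ and $t\in\cS$ be such that $y:=t^{-1}a(t^*)^{-1}$ belongs to $\cX$, and suppose the following.
\begin{itemize}
\item[(i)] Every irreducible torsionfree representation $\rho$ of $\cX$ admits a bounded self-adjoint operator $T_\rho>0$ on its Hilbert space such that $\langle\pi_\rho(a)\varphi,\varphi\rangle\geq\langle T_\rho\varphi,\varphi\rangle$ for all $\varphi\in\cD_\rho$.
\item[(ii)] $\rho(y)>0$ for every $s\in\cS_G$ and every irreducible representation $\rho$ of $\cX_s$.
\end{itemize}
Then $y-\varepsilon\in\sum\cX^2$ for some $\varepsilon>0$, and $s^*as\in\sum\cA^2$ for some $s\in\cS_O$.
\end{thm}

The operator $\pi_\rho(a)$ in (i) is defined, since $a(tt^*)^{-1}=tyt^{-1}\in\cX$ by $(IA)$.

We need the standard separation argument for Archimedean cones. It goes back to \cite{S2}; for the noncommutative case see \cite{S3}, Section 2, \cite{S5}, Section 5, and \cite{C2}. The proof is included to keep the note self-contained.

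\begin{lemma}\label{state}
Assume $(AB)$. Let $y\in\cX_h$ be such that $y-\varepsilon\notin\sum\cX^2$ for all $\varepsilon>0$. Then $\langle\rho(y)\xi,\xi\rangle\leq0$ for some irreducible representation $\rho$ of $\cX$ and some unit vector $\xi$.
\end{lemma}

\begin{proof}
Put $\Sigma=\sum\cX^2$. For $h\in\cX_h$ choose $\lambda>0$ with $\lambda-h^2\in\Sigma$. Then
\begin{equation}\label{unit}
1+\lambda\pm2h=(1\pm h)^2+(\lambda-h^2)\in\Sigma .
\end{equation}
Since $\Sigma\neq\cX_h$, it follows that $-1\notin\Sigma$. Hence $p(h)=\inf\{\mu\in\dR:\mu-h\in\Sigma\}$ is a real-valued sublinear functional on $\cX_h$, and $p(-y)\geq0$ by hypothesis. The Hahn--Banach theorem gives a linear functional $g\leq p$ with $g(-y)=p(-y)$. As $p(\pm1)=\pm1$ and $p\leq0$ on $-\Sigma$, the complex linear extension of $g$ is a state, and $g(y)\leq0$.

By (\ref{unit}) and Tychonoff's theorem, the convex set of states is compact in the topology of pointwise convergence. The states whose value at $y$ is minimal form a nonempty closed face. By the Krein--Milman theorem this face contains an extreme state $f$, and $f(y)\leq0$. The GNS construction gives $f(x)=\langle\rho(x)\xi,\xi\rangle$ with a cyclic unit vector $\xi$. The operators $\rho(x)$ are bounded, because $\lambda-x^*x\in\Sigma$ implies $f(z^*x^*xz)\leq\lambda f(z^*z)$ for all $z\in\cX$.

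Suppose that a projection $P\neq0,I$ commutes with $\rho(\cX)$. Since $\xi$ is cyclic, $c:=\|P\xi\|^2$ lies in $(0,1)$. Then $f$ is a proper convex combination of the states $c^{-1}\langle\rho(\cdot)\xi,P\xi\rangle$ and $(1-c)^{-1}\langle\rho(\cdot)\xi,(I-P)\xi\rangle$. The first of these must equal $f$. This gives $P\xi=c\xi$, which is impossible for a projection. Thus $\rho$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no such $\varepsilon$ exists, and take $\rho$ and $\xi$ from Lemma \ref{state}. By (ii) we have $\rho(s^{-1})\neq0$ for all $s\in\cS_G$. By Lemma \ref{dense}, $\rho$ is torsionfree and $\cD_\rho$ is dense and invariant.

Put $R=\rho(t^{-1})$. Let $\varphi\in\cD_\rho$ and write $\varphi=R\psi$. Then $R^*\varphi=\rho((tt^*)^{-1})\psi$ lies in $\cD_\rho$, and (\ref{defpi}) with $u=tt^*$ gives
\begin{equation}\label{form}
R\,\pi_\rho(a)R^*\varphi=\rho(t^{-1})\rho(tyt^{-1})\psi=\rho(y)\varphi .
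\end{equation}
By (i), therefore, $\langle\rho(y)\varphi,\varphi\rangle\geq\langle T_\rho R^*\varphi,R^*\varphi\rangle$. Both sides are continuous in $\varphi$, so the inequality holds for $\varphi=\xi$ as well. Since $R^*=\rho((t^*)^{-1})$ is injective, we arrive at the contradiction
\[
0\geq\langle\rho(y)\xi,\xi\rangle\geq\langle T_\rho R^*\xi,R^*\xi\rangle>0 .
\]

Hence $y-\varepsilon\in\sum\cX^2$ for some $\varepsilon>0$. In particular, $y=\sum_{j=1}^m x_j^*x_j$ with $x_j\in\cX$. Every fraction has a right denominator, so we can choose $u_1,\dots,u_m\in\cS_O$ successively such that $x_jt^*u_1\cdots u_j\in\cA$. For $s=u_1\cdots u_m$ all elements $x_jt^*s$ lie in $\cA$, and
\[
s^*as=s^*tyt^*s=\sum_{j=1}^m(x_jt^*s)^*(x_jt^*s). \qedhere
\]
\end{proof}

\section{Extension to the Ore Condition}

Call $\varphi$ a \textit{torsion vector} of $\rho$ if $\rho(s^{-1})\varphi=0$ for some $s\in\cS$. The next result is Theorem 2 of \cite{S6}. We take torsion representations in the sense in which they occur in the proof given there, namely as representations on the closure of the set of torsion vectors.

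\begin{thm}\label{ore}
Theorem \ref{main} remains true if $(IA)$ is replaced by $(O)$ and {\rm (ii)} is replaced by
\begin{itemize}
\item[(ii$'$)] $\rho(y)>0$ for every irreducible representation $\rho$ of $\cX$ whose torsion vectors are dense.
\end{itemize}
\end{thm}

\begin{proof}
Take $\rho$ and $\xi$ as before. Suppose that $\rho(s^{-1})\varphi=0$ with $s\in\cS$ and $\varphi\neq0$. By the adjoint form of $(O)$, each $x\in\cX$ satisfies $r^{-1}x\in\cX s^{-1}$ for some $r\in\cS$. So the dense subspace $\rho(\cX)\varphi$ consists of torsion vectors, and (ii$'$) contradicts the choice of $\xi$. Thus $\rho$ is torsionfree. Taking adjoints, we see that all $\rho(s^{-1})$ have dense range.

If $xr^{-1}\in s^{-1}\cX$, then $\rho(x)\cD_\rho\subseteq\rho(xr^{-1})\cH\subseteq\rho(s^{-1})\cH$. Hence $\cD_\rho$ is invariant. Write $\cS=\{s_1,s_2,\dots\}$ and use $(O)$ to choose $r_n\in\cS$ successively with $r_1^{-1}\cdots r_n^{-1}\in s_n^{-1}\cX$. Lemma \ref{balls}, applied to $B_n=\rho(r_n^{-1})$, shows that $\cD_\rho$ is dense.

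Finally, choose $r\in\cS$ with $tyr^{-1}\in\cX$ and put $u=rt^*$, so that $au^{-1}=tyr^{-1}$. For $\varphi=\rho(r^{-1})\psi\in\cD_\rho$ we have $R^*\varphi=\rho(u^{-1})\psi$, and hence $R\,\pi_\rho(a)R^*\varphi=\rho(yr^{-1})\psi=\rho(y)\varphi$. The argument following (\ref{form}) now applies unchanged.
\end{proof}

\begin{remk}\label{rep}
In applications one wants to know that $\pi_\rho$ is a $*$-representation of $\cA$ when $\cA\subseteq\cX\cS$. This was not used above, but it follows quickly from the universal property of rings of fractions \cite{GW}, a device also employed in \cite{V}. Assume $(O)$ and let $\rho$ be torsionfree. The preceding proof shows that $\cD_\rho$ is dense and invariant. If $\rho(s^{-1})\psi\in\cD_\rho$, then $\rho(s^{-1})\psi\in\rho(s^{-1})\rho(r^{-1})\cH$ for all $r\in\cS$, so $\psi\in\cD_\rho$. Thus each $\rho(s^{-1})$ is a bijection of $\cD_\rho$. The action of $\cX$ on $\cD_\rho$ therefore extends to an action $\pi$ of $\cX\cS$, the ring of fractions of $\cX$ with respect to $\cS^{-1}$. On $\cA$ it is given by (\ref{defpi}). The relation $\langle\pi(b)\varphi,\psi\rangle=\langle\varphi,\pi(b^*)\psi\rangle$ passes to inverses and products, so it holds for all $b\in\cX\cS$.

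If also $\cX\subseteq\cA\cS^{-1}$, a projection which preserves $\cD_\rho$ and commutes with $\pi_\rho(\cA)$ commutes with all operators $\pi_\rho(b)\pi_\rho(s)^{-1}$, hence with $\rho(\cX)$. So $\pi_\rho$ is irreducible whenever $\rho$ is, and it suffices to check (i) for irreducible $\pi_\rho$.
\end{remk}

\begin{remk}
Conditions (i) and (ii) are also necessary for the first assertion of Theorem \ref{main}. Indeed, $y-\varepsilon\in\sum\cX^2$ gives $\rho(y)\geq\varepsilon I$ for every representation $\rho$, which implies (ii). If $\rho$ is torsionfree, then $R^*\cD_\rho=\cD_\rho$ by Remark \ref{rep}, and (\ref{form}) yields (i) with $T_\rho=\varepsilon\|R\|^{-2}I$.
\end{remk}

\end{document}
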